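# The sharp range of variation bounds for spherical averages over thin sets of radii

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $L^p\to L^q$ bounds for the $r$-variation of spherical averages over a set of radii $E\subset[1,2]$. For $d\ge4$ and quasi-Assouad dimension at most $1/2$, we find the optimal range of $(p,q,r)$ in terms of the Minkowski and quasi-Assouad dimensions, up to its boundary. This range is strictly larger than Wheeler's, including the range he obtains from a local smoothing conjecture. For $d\ge3$ and $q\le2$ we determine the range, up to the critical case, for every individual set $E$.

## 1. Introduction

Throughout, $d\ge3$, $1<p\le q<\infty$ and $1\le r\le\infty$. Let $\mathcal A_tf=\sigma_t*f$ be the average over the sphere of radius $t$, and set
$$V^r_Ef(x)=\sup_{t_0<\dots<t_n\ \text{in}\ E}\big\|(\mathcal A_{t_i}f(x)-\mathcal A_{t_{i-1}}f(x))_i\big\|_{\ell^r}.$$
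We say that $E$ has *type* $(p,q,r)$ if $\|V_E^rf\|_q\lesssim\|f\|_p$ for Schwartz functions $f$.

Let $N(E,\delta)$ be the covering number, $\dim_M$ the upper Minkowski dimension and $\dim_A$ the Assouad dimension. The quasi-Assouad dimension $\dim_{qA}E$ is the least $\gamma$ such that
$$N(E\cap I,\delta)\le C_\varepsilon\delta^{-\varepsilon}(|I|/\delta)^\gamma$$
for all $\varepsilon>0$ and all intervals $I$ with $\delta\le|I|\le1$. One has $\dim_M\le\dim_{qA}\le\dim_A$.

Given $0<\beta\le\gamma\le1$, put $\kappa=2\gamma/(d-1)$ and
$$a=\frac1p-\frac1q,\qquad b=d-1-\frac dp+\frac{1-\beta}q,\qquad c=\frac1p+\frac1q-1,\qquad s=\Big(\frac1r-\frac1p\Big)_+.$$
Consider the conditions
$$\beta s<d/q-1/p,\tag{1}$$
$$\beta s<b+(d-1)c-\beta c/\kappa,\tag{2}$$
$$0<b,\tag{3}$$
$$\beta s<b+\beta\tfrac{1-\gamma}{\gamma}a,\tag{4}$$
$$\beta s<b+\beta c/\kappa.\tag{5}$$

### Previous results

The case $E=[1,2]$ was treated by Beltran, Oberlin, Roncal, Seeger and Stovall [2]. The maximal function over general sets was treated in [1, 8].

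For the variation over sets with $\dim_ME=\beta$ and $\dim_AE=\gamma$, Wheeler [10] proved bounds in a subregion of the region given by (1), (2) and
$$\beta s<b.\tag{W}$$
(In his main theorem we read $Q_{4,\gamma}$ for $Q_{4,\beta}$, as in its proof.) For $\beta=\gamma$ he obtained the interior of this whole region from a fractal local smoothing conjecture. He left open whether the face $\beta s=b$ is sharp, and described the example that sharpness would require.

The range $q>p'$ can be improved with other known estimates. These include the sharp square function bounds of Beltran, Roos, Rutar and Seeger [3] and local smoothing [4]; see also [6] and the recently announced proof of Sogge's conjecture [7]. Inserting these into Wheeler's argument does not move the face $\beta s=b$, which lies over $q\le p'$.

### New results

**Theorem 1.** *Let $\dim_ME\le\beta$ and $\dim_{qA}E\le\gamma$. Assume $d\ge4$, or $d=3$ and $\gamma<2/3$. If (1)–(5) hold, then $E$ has type $(p,q,r)$ in each of the following cases.*

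*(a) $d\ge4$ and $\gamma\le1/2$, or $d=3$ and $\gamma\le\sqrt2-1$.*

*(b) $\beta s<b+\beta\frac{1-\gamma}{\gamma}c_+$. This is automatic if $q\le2$, or $q\ge p'$, or $r\ge p$, or $\gamma=1$.*

**Theorem 2.** *For all $0<\beta\le\gamma\le1$ there is a compact set $E$ with $\dim_ME=\beta$ and $\dim_{qA}E=\gamma$ for which type $(p,q,r)$ implies the non-strict forms of (1)–(5). If one of these non-strict inequalities fails, there is also a set with $\dim_M\le\beta$ and $\dim_A\le\gamma$ that does not have type $(p,q,r)$.*

So in case (a), conditions (1)–(5) are the complete answer up to the boundary.

For every $\gamma<1$ allowed in Theorem 1, case (b) applies near each point with $\beta s=b>0$ and $a,c>0$. Hence **Wheeler's undetermined face is not sharp for any such set**. The new content of Theorem 1 is the region where (W) fails.

For individual sets define
$$\mathfrak D_E(p,q,r)=\limsup_{j\to\infty}\frac1j\log_2\ \max_{2^{-j}\le\rho\le1}\ \rho^{-a}\Big(\sum_{|I|=\rho}N(E\cap I,2^{-j})^{q/r}\Big)^{1/q}.$$
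Here $\rho$ is dyadic, and $I$ runs over the dyadic intervals of length $\rho$ that meet $E$.

**Theorem 3.** *Let $d\ge3$ and $q\le2$, and let $E\subset[1,2]$ be any set with at least two points. Then $E$ has type $(p,q,r)$ if $\mathfrak D_E(p,q,r)<(d-1)/p'$. It does not if $\mathfrak D_E(p,q,r)>(d-1)/p'$.*

For example, take $d=4$ and an Ahlfors regular set of dimension $1/2$. Then $V^1_E:L^p\to L^2$ is bounded for $16/13<p\le2$ and unbounded for $p<16/13$. Condition (W) requires $p>14/11$.

We do not treat endpoints or $d=2$. Outside case (a), part of the range $r<p$, $2<q<p'$ remains open when $\gamma<1$.

### Method

Condition (W) comes from Hölder's inequality in $t$. We replace this step by a two-ends argument in the spirit of Wolff [11]. If many radii contribute at a point $x$, then two well separated radii contribute, and this confines $x$ to a thin set. A volume estimate for that set gives Theorem 3 and Theorem 1(b).

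Theorem 1(a) needs a weighted $L^2$ estimate on the thin set (Proposition 6). We prove it by a dyadic $T^*T$ argument of the kind used by Tomas [9]. We use compactly supported kernels as in [5], and our examples adapt those of [1, 2, 10].

## 2. Discretization and the range $q\ge p'$

Let $P_j$ be the Littlewood–Paley projections, and put $R=2^j=1/\delta$. We write $A\lessapprox B$ if $A\le C_\varepsilon R^\varepsilon B$ for every $\varepsilon>0$.

Let $E_j$ be a maximal $\delta$-separated subset of $E$. Let $\mathcal N_j(p,q,r)$ be the supremum, over $|h|\le\delta$ and $i\in\{0,1\}$, of the $L^p\to L^q(\ell^r)$ norm of
$$f\mapsto(\delta^i\partial_t^i\mathcal A_{t+h}P_jf)_{t\in E_j}.$$
Assigning each point of $E$ to a nearest point of $E_j$ shows that the $r$-variation over $E$ of a $C^1$ function $F$ is
$$\lesssim\|F\|_{\ell^r(E_j)}+\int_{-\delta}^{\delta}\|F'(\cdot+h)\|_{\ell^r(E_j)}\,dh.$$
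Bounded frequencies are handled by Young's inequality. So $E$ has type $(p,q,r)$ whenever $\mathcal N_j(p,q,r)$ decays exponentially in $j$.

Put $q_\gamma=\frac{2(d-1+2\gamma)}{d-1}$ and $p_d=\frac{2(d+1)}{d-1}$. The bound $\mathcal N_j(p,q,p)\lessapprox\delta^{e}$ is known at the following points $(1/p,1/q)$.

| Point | $e$ |
|---|---|
| $Z_0=(0,0)$ | $0$ |
| $Z_1=(1,0)$ | $-1$ |
| $Z_2=(1/2,1/2)$ | $(d-1-\beta)/2$ |
| $Z_3=(1/2,1/q_\gamma)$ | $d/q_\gamma-1/2$ |
| $Z_4=(1/p_d,1/p_d)$ | $(d-1)/p_d$ |

The first three follow from kernel bounds and Plancherel's theorem; see [10]. The last two come from the following estimates of [3] and [4], respectively:
$$\big\|e^{\pm it\sqrt{-\Delta}}P_jf\big\|_{L^{q_\gamma}(\ell^2(E_j))}\lessapprox R^{d(\frac12-\frac1{q_\gamma})}\|f\|_2,$$
$$\big\|e^{\pm it\sqrt{-\Delta}}P_jf\big\|_{L^{p_d}(\mathbb R^d\times[1/2,3])}\lessapprox R^{\frac{d-1}2-\frac d{p_d}}\|f\|_{p_d}.$$
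To transfer them, write $\hat\sigma(t\xi)=\sum_\pm e^{\pm it|\xi|}m_\pm(t|\xi|)$ with symbols of order $-(d-1)/2$, and expand the symbols in Fourier series in $t$. At $Z_4$, also use
$$\sum_{t\in E_j}|F(t+h)|^p\lesssim\int_{1/2}^3\big(\delta^{-1}|F|^p+\delta^{p-1}|F'|^p\big)\,dt.$$

**Proof of Theorem 1 when $c\le0$.** Hölder's inequality gives
$$\mathcal N_j(p,q,r)\lessapprox\delta^{-\beta s}\mathcal N_j(p,q,p).$$
The region $c\le0$ is covered by the triangles $Z_3Z_1Z_0$, $Z_3Z_0Z_4$, $Z_3Z_2Z_1$ and $Z_3Z_4Z_2$.

The right side of (1) equals $e$ at $Z_0,Z_1,Z_3,Z_4$. The right side of (2) equals $e$ at $Z_1,Z_2,Z_3$. Interpolation therefore settles the first three triangles.

Since $s\le1/p'$, the fourth triangle only requires $e>\beta/p'$ at its vertices. These conditions read
$$d-1>2\beta,\qquad d(d-1)>(1+\beta)(d-1+2\gamma),\qquad(d-1)^2>\beta(d+3).$$
They hold if $d\ge4$, or if $d=3$ and $\gamma<2/3$. ∎

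## 3. Level sets

Fix a real radial $\psi\in C_c^\infty(B(0,1))$ such that $\hat\psi\neq0$ on $\{1/4\le|\xi|\le4\}$ and $\hat\psi(\xi)=O(|\xi|^d)$. Then $P_j$ is convolution with $R^d\psi(R\,\cdot)$, composed with a uniformly $L^p$-bounded operator. Rescale by putting
$$\mathcal E=R(E_j+h),\qquad K_t=R^{d-1}\partial_t^i(\sigma_t*\psi),\qquad T_tf=K_t*f,\qquad T=(T_t)_{t\in\mathcal E}.$$
Then
$$\mathcal N_j(p,q,r)\lesssim R^{da-(d-1)}\sup_{h,i}\|T\|_{L^p\to L^q(\ell^r)}.\tag{6}$$

Write $S(x,t)=\{y:||x-y|-t|\le1\}$. The kernel $K_t$ is real, radial and supported in $S(0,t)$. Its derivatives of every order are $O(1)$, and $\|\hat K_t\|_\infty\lesssim R^{(d-1)/2}$.

Lemmas 4 and 5 hold for any nonempty $1$-separated set $\mathcal E\subset[R/2,3R]$. Put
$$\Omega=R^{d-1}\#\mathcal E,\qquad n(\rho)=\max_{v\in\mathbb R}\#(\mathcal E\cap[v-\rho,v+\rho]).$$

A *configuration* consists of:

- a set $Y$ of measure $m$ and diameter at most $R/100$;
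- a function $f$ with $|f|\le1_Y$;
- a number $\lambda>0$ and an integer $k\ge1$ such that the set
$$X=\{x:\ |T_tf(x)|\ge\lambda\text{ for at least }k\text{ values }t\in\mathcal E\}$$
has positive measure.

For $x\in X$, let $\mathcal E_x$ consist of the $k$ smallest such values. Then
$$|Y\cap S(x,t)|\gtrsim\lambda\qquad(t\in\mathcal E_x).\tag{7}$$
Define
$$D_\infty=\frac m{\lambda k},\qquad D_2=\frac{\Omega m}{\lambda^2k|X|},\qquad D_1=\frac{\Omega m}{\lambda k|X|}.$$
All three are $\gtrsim1$, by the estimates
$$\sum_t|T_tf|\lesssim m,\qquad \sum_t\|T_tf\|_2^2\lesssim\Omega m,\qquad \sum_t\|T_tf\|_1\lesssim\Omega m.$$

**Lemma 4.** *Suppose that $M\ge1$ and that every configuration satisfies $k^s\le MD_\infty^aD_2^{1/p'}D_1^c$. Then $\|T\|_{L^p\to L^q(\ell^r)}\lessapprox M\Omega^{1/q}$.*

*Proof.* Direct computation gives
$$D_\infty^aD_2^{1/p'}D_1^c=\frac{\Omega^{1/q}m^{1/p}}{\lambda k^{1/p}|X|^{1/q}}.$$
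Hence $\lambda k^{1/r}|X|^{1/q}\le M\Omega^{1/q}m^{1/p}$.

If $\|Tf(x)\|_{\ell^r}>\alpha$, then for some dyadic $k\le\#\mathcal E$ the $k$-th largest of the numbers $|T_tf(x)|$ is $\gtrsim\alpha(k\log R)^{-1/r}$. This gives the restricted weak type bound, with a logarithmic loss, for sets of diameter at most $R/100$. Decomposing into cubes removes the restriction on the diameter, since $p\le q$ and the kernels are supported in $B(0,4R)$.

At the points $(1/p\pm\eta,1/q\pm\eta)$, with $\eta>0$ small, $T$ has norm $R^{O(1)}$. Marcinkiewicz interpolation gives strong type bounds, with loss $R^\varepsilon$, at points sufficiently close to $(1/p,1/q)$ on either side. Interpolating between two such points proves the lemma. ∎

**Lemma 5.** *For every configuration there is $\rho\in[1,R]$ with*
$$k\lesssim n(\rho),\qquad \rho/n(\rho)\lesssim D_\infty D_1.$$

*Proof.* If $k\le66$, take $\rho=1$. Otherwise let $\rho_0\ge16$ be the largest dyadic number with $n(\rho_0)\le k/2$. At least half of the pairs $t,t'\in\mathcal E_x$ satisfy $|t-t'|>\rho_0$. By (7),
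$$\lambda^2k^2|X|\lesssim\iint_{Y\times Y}\ \sum_{\substack{t,t'\in\mathcal E\\|t-t'|>\rho_0}}|S(y,t)\cap S(y',t')|\,dy\,dy'.$$

Put $\Delta=|y-y'|$. A nonzero term has $|t-t'|\le\Delta+2$. Thus $2\rho_0\le4\Delta\le R$, and there are at most $n(4\Delta)\#\mathcal E$ such terms.

Each term is $O(R^{d-1}/\Delta)$. Indeed, write $x=y+\tau\omega$ with $|\tau-t|\le1$. The condition $x\in S(y',t')$ confines $\omega\cdot(y-y')/\Delta$ to an interval of length $O(1/\Delta)$. Since $d\ge3$, this set of $\omega$ has measure $O(1/\Delta)$.

It follows that $\lambda^2k^2|X|\lesssim\Omega m^2n(\rho)/\rho$ for some $\rho\in[2\rho_0,R]$. This is the second assertion. The first holds because $n(\rho)>k/2$. ∎

**Proof of sufficiency in Theorem 3.** Since $q\le2$, we have $c\ge a\ge0$.

If $r\ge p$, Lemma 4 gives $\|T\|\lessapprox\Omega^{1/q}$. This corresponds to the term $\rho=2^{-j}$ in $\mathfrak D_E$.

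If $r<p$, Lemma 5 gives $k^s(D_\infty D_1)^{-a}\lesssim n(\rho)^{s+a}\rho^{-a}$. Lemma 4 then yields
$$\|T\|^q\lessapprox R^{d-1}\#\mathcal E\sup_{1\le\rho\le R}\rho^{-aq}n(\rho)^{q/r-1}.\tag{8}$$

Fix a large integer $J$. For $0\le l\le J$ put $\rho_l=R^{l/J}$ and $n_l(t)=\#(\mathcal E\cap[t-2\rho_l,t+2\rho_l])$. Split $\mathcal E$ into $O((\log R)^{J+1})$ classes on which every $n_l$ is constant up to a factor of $2$. Applying (8) to each class gives
$$\|T\|^q\lessapprox R^{d-1+aq/J}\max_l\rho_l^{-aq}\sum_{t\in\mathcal E}n_l(t)^{q/r-1}.$$
The last sum is $\lesssim\sum_I\#(\mathcal E\cap I)^{q/r}$ for any partition of $\mathbb R$ into intervals $I$ of length comparable to $\rho_l$.

Rescale by (6) and let $J\to\infty$. In both cases we obtain $\mathcal N_j\lessapprox R^{\mathfrak D_E-(d-1)/p'}$. ∎

In Sections 4 and 5 we assume $\dim_{qA}E\le\gamma$. Then $n(\ell)\le H\ell^\gamma$ for $\ell\ge1$, where $1\le H\lessapprox1$. For $\gamma<1$, Lemma 5 gives
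$$k\lessapprox(D_\infty D_1)^g,\qquad g=\frac\gamma{1-\gamma}.\tag{9}$$
For Theorem 1(a) we must lower the exponent of $D_1$ from $g$ to $\kappa$.

## 4. A weighted $L^2$ estimate

**Proposition 6.** *Let $\gamma\le1/2$, $t\in[R/2,3R]$ and $1\le L\le\rho$. Let $F\subset[\rho,\infty)$ have $\lessapprox\ell^\gamma$ points in every interval of length $\ell\ge1$. Let $|f|\le1_Y$, where $Y\subset\{|y|\le R/100\}$ satisfies*
$$|\{y\in Y:||y|-v|\le\ell\}|\le\Lambda\ell^\gamma\qquad(v\in F,\ \ell\ge1).\tag{10}$$
*Then*
$$\int_{\operatorname{dist}(t-|x|,F)\le1}|T_tf|^2\,dx\lessapprox R^{d-1}|Y|\,\Theta,\qquad \Theta=L^{\gamma-1}+\Lambda L^{2\gamma-1}\Big(\frac L\rho\Big)^{\frac{d-1}2}.$$

*Proof.* Fix a small $\varepsilon>0$. It suffices to prove the bound for large $R$, with a loss $R^{O(\varepsilon)}$. If $L\le R^{3\varepsilon}$, it follows from Plancherel's theorem. Otherwise choose dyadic numbers $\ell_0\sim L$ and $\nu_0\sim R^{-2\varepsilon}L$.

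Write $v=v(x)=t-|x|$. On the support of $K_t(x-y)$, write $x=y-\tau\omega$ with $|\tau-t|\le1$ and $|\omega|=1$, and put $u=\omega\cdot y/|y|$. For $y\in Y$,
$$u=\frac{\tau^2+|y|^2-(t-v)^2}{2\tau|y|},\qquad\frac{\partial u}{\partial v}\sim\frac1{|y|},\qquad1-u\sim\frac{|y|-v+t-\tau}{|y|}.\tag{11}$$
In particular $|y|\ge v-1$, so we may assume $F\subset[\rho,R/50]$.

**Step 1: decomposition according to the size of $|y|-v$.** For a dyadic interval $I=[\alpha,\alpha+\ell)$, put $e(I)=\alpha+2\ell$, and let $\hat I$ be its parent. We use two kinds of pairs $(I,J)$.

- *Near pairs:* $\ell=\ell_0$ and $J=[\alpha-1,e(I))$.
- *Far pairs:* $\ell_0\le\ell\le R$ and $J=[e(I),e(\hat I))\subset[\alpha+2\ell,\alpha+4\ell)$.

For each $v\ge0$, the $O(\log R)$ intervals $J$ belonging to pairs with $v\in I$ are disjoint and cover $[v-1,R]$. Keep only the pairs with $\operatorname{dist}(I,F)\le1$. Put
$$f_J=f1_{\{|y|\in J\}},\qquad m_J=|\{y\in Y:|y|\in J\}|.$$
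Then $m_J\lesssim\Lambda\ell^\gamma$ by (10), and $\sum m_J\lesssim|Y|\log R$.

Fix $0\le\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. For a given pair, let $w$ be the sum of $\chi(\cdot-v_0)$ over those $v_0\in F$ with $\operatorname{dist}(v_0,I)\le1$. By Cauchy–Schwarz, it suffices to prove for each pair that
$$\int w(v(x))|T_tf_J|^2\,dx\lessapprox R^{d-1+O(\varepsilon)}m_J\Theta.\tag{12}$$

**Step 2: near pairs.** On the relevant supports, $|y|\gtrsim\rho$ and $1-u\lesssim L/|y|$. Each of the $\lessapprox L^\gamma$ bumps in $w$ confines $u$ to an interval of length $O(1/|y|)$. The density of $u$ on the sphere is a multiple of $(1-u^2)^{(d-3)/2}$. Therefore
$$\int w(v(x))|K_t(x-y)|\,dx\lessapprox R^{d-1}L^{\gamma-1}(L/\rho)^{(d-1)/2}.$$
Since $\|T_tf_J\|_\infty\lesssim m_J\lesssim\Lambda L^\gamma$, this proves (12).

**Step 3: far pairs.** By splitting $f_J$ into $O(1)$ pieces, we may assume that any two vectors in its support make an angle of at most $\pi/3$.

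Fix an integer $n_0>d/\varepsilon$. Choose $\eta\in C_c^\infty(-1,1)$ with integral $1$ and vanishing moments of orders $1,\dots,n_0$. Put $\eta_\nu=\nu^{-1}\eta(\cdot/\nu)$, and decompose
$$w=w*\eta_{\nu_0}+\sum_{\substack{1\le\nu\le\nu_0\\ \nu\text{ dyadic}}}w_\nu,\qquad w_1=w-w*\eta_1,\qquad w_\nu=w*(\eta_{\nu/2}-\eta_\nu)\ \ (\nu\ge2).$$

The counting hypothesis on $F$ gives $|w*\eta_{\nu_0}|\lessapprox\nu_0^{\gamma-1}$. This term satisfies (12) by Plancherel's theorem.

By the vanishing moments, $w_\nu=\nu^{n_0}W_\nu^{(n_0)}$, where $W_\nu$ is supported within distance $O(\nu)$ of $\operatorname{supp}w$ and
$$|w_\nu|+|W_\nu|\lessapprox\nu^{\gamma-1}.$$
For $v$ in these supports and $|y|\in J$, we have
$$v\ge\rho/2,\qquad|y|-v\sim\ell,\qquad\nu\lesssim R^{-2\varepsilon}\min(v,\ell).\tag{13}$$

For $y$ and $y+z$ in the support of $f_J$, define
$$\mathcal K=\int K_t(x-y)K_t(x-y-z)\,w_\nu(v(x))\,dx.$$
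We claim that
$$|\mathcal K|\lessapprox R^{d-1+\varepsilon}\,\nu^{\gamma-1}\Big(\frac\nu\rho\Big)^{\frac{d-1}2}\Big(\frac\nu\ell\Big)^{\frac12}.\tag{14}$$

The contribution of $w_\nu$ to (12) is at most $m_J^2\sup|\mathcal K|$. We have $m_J\lesssim\Lambda\ell^\gamma$, and $\ell^\gamma(\nu/\ell)^{1/2}\le\nu^\gamma$ because $\gamma\le1/2$. So (14) bounds this contribution by
$$\lessapprox R^{d-1+\varepsilon}m_J\Lambda\nu^{2\gamma-1}(\nu/\rho)^{(d-1)/2}.$$
This expression increases with $\nu$, since $d\ge3$. Summing over $\nu\le\nu_0$ gives (12). It remains to prove (14).

**Step 4: proof of (14) when $|z|\le R^{-\varepsilon}(\ell|y|)^{1/2}/\nu$.** Write $\omega=u\,y/|y|+\sqrt{1-u^2}\,\zeta$, where $\zeta$ is a unit vector orthogonal to $y$. Fix $\tau$ and $\zeta$, and use $v$ as the remaining variable of integration.

By (11) and (13), we have $0<u<1$ and $1-u\sim\ell/|y|$. Also $|\partial_v^nu|\lesssim(\ell/|y|)\ell^{-n}$ for $n\ge1$. Hence
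$$|\partial_v^n\omega|\lesssim(\ell/|y|)^{1/2}\ell^{-n}\qquad(n\ge1).$$
For $n\ge0$, the $n$-th derivative of the Jacobian $(1-u^2)^{(d-3)/2}\partial_vu$ is $O(\ell^{-1-n})$.

The factor $K_t(x-y)$ does not depend on $v$. Since $|x-y-z|=(\tau^2+2\tau\,\omega\cdot z+|z|^2)^{1/2}$, the factor $K_t(x-y-z)$ is a function of $\omega\cdot z$ with bounded derivatives. Each $v$-derivative therefore costs
$$O\big(\ell^{-1}+|z|(\ell|y|)^{-1/2}\big)=O(R^{-\varepsilon}/\nu).$$
Integrating by parts $n_0$ times gives $|\mathcal K|\lessapprox R^{d-1-n_0\varepsilon}\nu^{\gamma-1}$, which implies (14).

**Step 5: proof of (14) when $|z|>R^{-\varepsilon}(\ell|y|)^{1/2}/\nu$.** Let $y+\vartheta z$ be the point of the line $y+\mathbb Rz$ closest to the origin, and put $\Delta=|y+\vartheta z|$. We may assume that the integrand of $\mathcal K$ is nonzero at some point $x$. We first show that
$$\Delta\gtrsim\rho.\tag{15}$$

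If $0\le\vartheta\le1$, the angle condition gives $\Delta\ge\frac12\min(|y|,|y+z|)\gtrsim\rho$.

Otherwise, (13) gives
$$|\vartheta|\le|y|/|z|\lesssim R^\varepsilon\nu(1+v/\ell)^{1/2}\lesssim R^{-\varepsilon}v.$$
The function $\vartheta\mapsto|x-y-\vartheta z|$ is convex, and its values at $0$ and $1$ lie in $[t-1,t+1]$. Outside $[0,1]$ it is therefore at least $t-1-2|\vartheta|$. Since $|x|=t-v$, we get $\Delta\ge v-1-2|\vartheta|\gtrsim\rho$. This proves (15).

Now write $\omega=u'z/|z|+\sqrt{1-u'^2}\,\zeta$, where $\zeta$ is a unit vector orthogonal to $z$. For fixed $\tau$, the factor $K_t(x-y-z)$ confines $u'$ to an interval of length $O(1/|z|)$. This interval lies in $[-\frac12,\frac12]$, because $R^\varepsilon\lesssim|z|\le R/50$.

Fix $\tau$ and $u'$. Both kernel factors are then independent of $\zeta$, while
$$|x|^2=\text{const}-2\tau\sqrt{1-u'^2}\,\Delta\,\zeta_1,$$
where $\zeta_1$ is the component of $\zeta$ along $y+\vartheta z$. On $S^{d-2}$ the variable $\zeta_1$ has density proportional to $(1-\zeta_1^2)^{(d-4)/2}$.

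It follows that $v$ ranges over an interval $[v_-,v_+]$ of length $\sim\Delta$. Inside this interval its density $\Gamma$ satisfies
$$|\Gamma^{(n)}(v)|\lesssim\Delta^{-\frac{d-2}2}\operatorname{dist}(v,\{v_-,v_+\})^{\frac{d-4}2-n}.$$
Cut $\Gamma$ smoothly at distance $\nu$ from the endpoints. Estimate the part near the endpoints directly, and integrate the rest by parts $n_0$ times. This gives
$$\Big|\int w_\nu\Gamma\,dv\Big|\lessapprox\nu^{\gamma-1}(\nu/\Delta)^{(d-2)/2}.$$

Integrating in $u'$ and $\tau$ and using (15), we obtain
$$|\mathcal K|\lessapprox R^{d-1}|z|^{-1}\nu^{\gamma-1}(\nu/\rho)^{(d-2)/2}.$$
Finally $|z|^{-1}\lesssim R^\varepsilon\nu(\ell\rho)^{-1/2}$, and (14) follows. ∎

## 5. Completion of the proof of Theorem 1

**Proposition 7.** *If $\gamma\le1/2$, every configuration satisfies*
$$k\lessapprox D_\infty^{\kappa+g(1+\kappa)}\,D_2\,D_1^{\kappa}.\tag{16}$$

*Proof.* We may assume $k\ge4H$. Put
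$$\rho=\Big(\frac k{4H}\Big)^{1/\gamma},\qquad\Lambda=\frac{12Hm}k=\frac{12HD_\infty D_1}{D_2}.$$
Call a number $v$ *good* for $y'\in Y$ if
$$|\{y\in Y:||y-y'|-v|\le\ell\}|\le\Lambda\ell^\gamma\quad\text{for all }\ell\ge1.$$

Fix $y'$ and $t'$. We claim that $t-t'$ is bad for at most $k/4$ values $t\in\mathcal E$. Each bad value is the centre of an interval on which the displayed bound fails. By Vitali's lemma there are disjoint such intervals, of radii $\ell_i$, whose triples cover these bad values. Disjointness gives $\Lambda\sum\ell_i^\gamma\le m$. So the number of bad values is at most $\sum n(3\ell_i)\le3Hm/\Lambda=k/4$.

Define
$$F(t,y')=\{v\in t-\mathcal E:\ v\ge\rho,\ v\text{ is good for }y'\},$$
$$U(t,y')=\{x:\operatorname{dist}(t-|x-y'|,F(t,y'))\le1\}.$$

Let $x\in X$, let $t'$ be one of the $\lceil k/4\rceil$ smallest elements of $\mathcal E_x$, and let $y'\in Y\cap S(x,t')$. Among the elements $t\in\mathcal E_x$:

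- fewer than $k/4$ lie below $t'$;
- at most $n(\rho)\le k/4$ lie in $[t',t'+\rho]$;
- at most $k/4$ have $t-t'$ bad for $y'$.

Hence $x\in U(t,y')$ for at least $k/4$ values $t\in\mathcal E_x$. By (7) and the bounded overlap of the shells $S(x,t')$, the points $y'$ arising in this way have measure $\gtrsim\lambda k$. Therefore
$$\lambda^3k^2|X|\lesssim\int_Y\sum_{t\in\mathcal E}\int_{U(t,y')}|T_tf|^2\,dx\,dy'.$$

Apply Proposition 6 with the origin at $y'$. The right side is $\lessapprox\Omega m^2\Theta$. Equivalently,
$$L^{1-\gamma}\lessapprox D_\infty D_2\big(1+\Lambda L^\gamma(L/\rho)^{(d-1)/2}\big)\qquad(1\le L\le\rho).\tag{17}$$

Define $L_*$ by $\Lambda L_*^\gamma(L_*/\rho)^{(d-1)/2}=1$, that is, by $\rho^\gamma=\Lambda^\kappa L_*^{\gamma(1+\kappa)}$.

If $L_*>\rho$, take $L=\rho$ in (17). This gives $k\lessapprox(D_\infty D_2)^g$.

If $L_*\le\rho$, then $L_*^{1-\gamma}\lessapprox D_\infty D_2$. This follows from (17) when $L_*\ge1$, and is trivial otherwise. Thus
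$$k\lessapprox(D_\infty D_1/D_2)^\kappa(D_\infty D_2)^{g(1+\kappa)}.$$

Since $g\le1$, both bounds imply (16). ∎

**Proof of Theorem 1 when $c>0$.** It suffices to show $\mathcal N_j(p,q,r)\lessapprox1$. Indeed, the hypotheses persist when $(1/p,1/q)$ is moved slightly further along the ray from $Z_2$. At $Z_2$ we have $\mathcal N_j\lessapprox\delta^{(d-1)/2-\beta}$ for every $r$. Interpolation then gives exponential decay.

Put $\theta=s-b/\beta$. We have $k\le\#\mathcal E\lessapprox R^\beta$ and $b>0$, so $k^s\lessapprox R^bk^\theta$. By (6) and Lemma 4, it is enough to prove
$$k^\theta\lessapprox D_\infty^aD_2^{1/p'}D_1^c.\tag{18}$$

This is trivial if $\theta\le0$, which by (4) includes the case $\gamma=1$. So let $\theta>0$ and $\gamma<1$. Conditions (3)–(5) give
$$\theta\le s\le1/p',\qquad g\theta\le a,\qquad\kappa\theta\le c.$$
If $g\theta\le c$, then (18) follows from (9). This proves case (b).

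In case (a) it remains to treat $\kappa\theta\le c<g\theta$. Write
$$\theta=\theta_1+\theta_2,\qquad c=g\theta_1+\kappa\theta_2,\qquad\theta_1,\theta_2\ge0.$$
Multiplying powers of (9) and (16) gives
$$k^\theta\lessapprox D_\infty^{a'}D_2^{\theta_2}D_1^c,\qquad a'=g\theta_1+(\kappa+g+g\kappa)\theta_2.$$
Since $\theta_2\le1/p'$, we only need to show $a'\le a$.

The definitions give $a+\beta c=(d-1-\beta)/p'-b$, and we have $b\le\beta(1/p'-\theta)$. Hence
$$a+\beta c\ge\frac{d-1-2\beta}{p'}+\beta\theta\ge(d-1-\beta)\theta.$$
On the other hand,
$$a'+\beta c+(1+\beta)\theta=(1+\beta)(1+g)\,\theta_1+(1+\kappa)(1+g+\beta)\,\theta_2.$$
So $a'\le a$ provided both coefficients on the right are at most $d$.

For $\gamma\le1/2$ the first coefficient is at most $3$. If $d\ge4$, the second is at most $\frac43\cdot\frac52<4$. If $d=3$, the second is at most $(1+\gamma)(\gamma+\frac1{1-\gamma})$, which is increasing in $\gamma$ and equals $3$ at $\gamma=\sqrt2-1$. ∎

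## 6. Necessary conditions

**Lemma 8.** *Let $E$ have at least two points and type $(p,q,r)$, and let $\delta$ be small. Let $0\le f_i\le1$ be finitely many smooth bump functions whose supports have bounded overlap and total measure $\lesssim m$. Suppose that for each $x$ in a set $X$ there are $k(x)\ge1$ $\delta$-separated radii $t\in E$, each admitting an index $i$ with*
$$\mathcal A_tf_i(x)\gtrsim\alpha,\qquad\operatorname{supp}f_i\subset\{y:||x-y|-t|\lesssim\delta\}.$$
*Then $\alpha\|k^{1/r}\|_{L^q(X)}\lesssim m^{1/p}$.*

*Proof.* Let $f=\sum_i\epsilon_if_i$ with independent random signs. If $t$ is one of the given radii and $|t-t'|\ge C\delta$ with $C$ large, then $\mathcal A_{t'}f_i(x)=0$. Consequently
$$\mathbb E|\mathcal A_tf(x)-\mathcal A_{t'}f(x)|\ge\big|\mathbb E\,\epsilon_i\big(\mathcal A_tf(x)-\mathcal A_{t'}f(x)\big)\big|\gtrsim\alpha.$$
Pass to $\gtrsim k(x)$ radii that are $C\delta$-separated. If only one remains, add a distant point of $E$. Minkowski's inequality then gives $\mathbb E\|V^r_Ef\|_q\gtrsim\alpha\|k^{1/r}\|_{L^q(X)}$. ∎

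### A segment of balls

Let $\delta\le\rho\le1$. For $0\le i\le4\rho/\delta$, let $f_i$ equal $1$ on $B(i\delta e_1,2\delta)$ and be supported in $B(i\delta e_1,3\delta)$.

Let $I$ be a dyadic interval of length $\rho$ meeting $E$. Suppose $x_1\le-|x|/2$ and $|x|\in I-\rho$. Then $\tau\mapsto|x-\tau e_1|$ has derivative at least $1/2$ on $[0,4\rho]$, so its range contains $I$. These sets of points $x$ are disjoint for distinct $I$, and each has measure $\gtrsim\rho$.

Lemma 8, with $\alpha=\delta^{d-1}$ and $m=\rho\delta^{d-1}$, shows that type $(p,q,r)$ implies
$$\delta^{(d-1)/p'}\rho^{-a}\Big(\sum_{|I|=\rho}N(E\cap I,\delta)^{q/r}\Big)^{1/q}\lesssim1.\tag{19}$$
This completes the proof of Theorem 3. ∎

### Proof of Theorem 2

**The set.** Let $B_n\ge2$ be a nondecreasing sequence of integers. Put
$$L_n=B_n^n,\qquad\rho_n=4^{-n}L_n^{1-\gamma/\beta},\qquad\delta_n=\rho_n/L_n,$$
$$\mathcal C_n=\Big\{\sum_{i=1}^nm_iB_n^{-i}:\ m_i\in\mathbb Z,\ 0\le m_i<\lfloor B_n^\gamma\rfloor\Big\},\qquad E=\{1\}\cup\bigcup_{n\ge1}(1+\rho_n+\rho_n\mathcal C_n).$$
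Counting digits gives
$$2^{-n}L_n^\gamma\le\#\mathcal C_n\le L_n^\gamma,\qquad\#(\mathcal C_n-\mathcal C_n)\le2^n\#\mathcal C_n,$$
and $N(\mathcal C_n\cap I,\delta)\lesssim B_n^2(|I|/\delta)^\gamma$ for $\delta\le|I|$.

For small $\delta$, let $B(\delta)=\max\{B_n:\rho_n\ge\delta\}$. To cover $E\cap I$, note three facts.

- The pieces with $\rho_n<\delta$ lie in $[1,1+2\delta]$.
- Only $O(1)$ pieces with $\rho_n>|I|$ meet $I$.
- The remaining pieces contribute a geometric series.

Thus $N(E\cap I,\delta)\lesssim B(\delta)^2(|I|/\delta)^\gamma$. Moreover,
$$\min(\rho_n/\delta,L_n)^\gamma\le(\rho_n/\delta)^\beta L_n^{\gamma-\beta}=4^{-n\beta}\delta^{-\beta},$$
so $N(E,\delta)\lesssim B(\delta)^2\delta^{-\beta}$.

First take $B_n=n+1$, so that $B(\delta)\lesssim\log(1/\delta)$. Write $\delta=\delta_n$, $\rho=\rho_n$, $t_0=1+\rho$ and $G=\rho\,\mathcal C_n\subset\delta\mathbb Z$. As $n\to\infty$,
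$$\#G=\delta^{-\beta+o(1)},\qquad\rho=\delta^{1-\beta/\gamma+o(1)},\qquad2^n=\delta^{-o(1)}.\tag{20}$$
Hence $\dim_ME=\beta$ and $\dim_{qA}E=\gamma$.

Assume that $E$ has type $(p,q,r)$. We derive the non-strict forms of (1)–(5).

**Conditions (3) and (4).** Using (19) with intervals of length $\sim\delta$ gives $b\ge0$. Using it with intervals of length $\sim\rho$ gives
$$0\le\frac{d-1}{p'}-\Big(1-\frac\beta\gamma\Big)a-\frac\beta r=b+\beta\tfrac{1-\gamma}\gamma a-\beta\Big(\frac1r-\frac1p\Big).$$
Together these give (3) and (4).

**Condition (1).** In Lemma 8, take $X=B(0,\delta)$ and bumps on the shells $||y|-t_0-w|\lesssim\delta$. Use either all $w\in G$ or a single one. This gives $\delta^{d/q-1/p}(\#G)^s\lesssim1$, and hence (1).

**Conditions (2) and (5).** Put $\phi=(\delta/\rho)^{1/2}$. For $|w|\le\rho$, define plates and caps by
$$\Pi_w=\{(x_1,x'):|x_1+w|\le\delta,\ |x'|\le\rho\phi\},$$
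$$\Sigma_w=\{y:||y|-t_0-w|\le\delta,\ |y/|y|-e_1|\le\phi\}.$$
Their measures are $|\Pi_w|=\delta^{d-\beta/\kappa+o(1)}$ and $|\Sigma_w|=\delta^{1+\beta/\kappa+o(1)}$.

For $x\in\Pi_w$ and $y\in\Sigma_{w'}$, Taylor's formula gives
$$|x-y|=|y|-x_1+O(\delta)=t_0+w+w'+O(\delta).$$
The same holds after enlarging these sets by a constant factor. So a sphere of radius $t_0+w+w'$ centred in one of the two sets crosses a suitable enlargement of the other. It does so in area $\gtrsim\mu/\delta$, where $\mu$ is the measure of that other set.

Use enlarged members of one family as supports of the bumps, and let $\mu_1$ be the measure of one such member. Let $X$ be the union of the members of the other family with indices in $G$, each of measure $\mu_2$.

If the bumps are indexed by $G-G$, Lemma 8 applies with $k=\#G$. If only the bump of index $0$ is used, it applies with $k=1$. Together these give
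$$\delta^{-1}\mu_1^{1/p'}(\mu_2\#G)^{1/q}(\#G)^s\lesssim2^n.$$
By (20), bumps on caps give (2), and bumps on plates give (5).

**The Assouad dimension.** Finally take $B_n=B$ constant. The covering bounds give $\dim_AE\le\gamma$ and $\dim_ME\le\beta$. The errors $o(1)$ above become $O(1/\log B)$. So any strict violation of (1)–(5) is detected once $B$ is large enough. ∎
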